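\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\tS}{\tilde{\mathbf{\Sigma}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tP}{\tilde{\mathbf{P}}}
\newcommand{\tU}{\tilde{\mathbf{U}}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pdet}{pdet}
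\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Mismatched Subspace Classification:
A Short Proof of the Low-Noise Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns zero-mean Gaussian classes with low-rank covariances
that are observed in white Gaussian noise and classified using incorrect
parameters. Sokoli\'c, Renna, Calderbank and Rodrigues expanded an upper
bound on the resulting error probability at low noise, and deduced
geometric conditions that rule out an error floor. We give a short,
self-contained proof of their theorem. One change of variables turns the
divergent matrix in the bound into a convergent one, and the validity of
the bound, its decay exponent and its leading constant are all read from
the limit. The argument covers a larger range of the free parameters of
the bound. It also shows that the bound is trivial at low noise whenever
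the geometric conditions fail.
\end{abstract}

\begin{IEEEkeywords}
Subspace classification, mismatch, Chernoff bound, error floor, matrix
congruence.
\end{IEEEkeywords}

\section{Introduction}

In many classification tasks the signals of each class concentrate near a
subspace of small dimension. These subspaces have to be learned from data,
so the classifier works with a model that differs from the true one. Its
error probability may then stay bounded away from zero even as the noise
vanishes.

Sokoli\'c, Renna, Calderbank and Rodrigues \cite{SRCR} gave conditions on
the true and the assumed subspaces that exclude such an error floor. Their
main result \cite[Theorem 2]{SRCR} is a low-noise expansion of a
Chernoff-type bound. The bound involves a matrix $\bS_{ij}$ that diverges
in some directions and stays bounded in others. One has to show that this
matrix is positive definite, and one has to find the growth of its
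determinant. In \cite{SRCR} these are separate tasks, which together take
six lemmas. This suggests a question:

\smallskip
\emph{Can a single limit decide both the sign of $\bS_{ij}$ and the size
of its determinant?}
\smallskip

It can. If the divergent directions are multiplied by the noise standard
deviation, the matrix converges. The limit is block diagonal, and each of
its two blocks is positive definite by one inequality. The paper
contributes the following.
\begin{itemize}
\item We prove the expansion, with its exponent and its constant, by this
rescaling. The only tools are the spectral theorem and the continuity of
eigenvalues and determinants.
\item We enlarge the admissible interval for the Chernoff parameters, and
give an example in which the new endpoint is exact.
\item We prove that $\bS_{ij}$ is not positive definite at low noise when
the geometric conditions fail. In \cite{SRCR} this case is settled by
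choosing the trivial bound.
\end{itemize}

\subsection{Related Work}

For a classifier that knows the true parameters, low-noise expansions of
the Bhattacharyya bound appear in \cite{Reboredo} and \cite{Huang}. The
matrix to be analyzed there is a sum of covariances, so its sign is not in
doubt. Mismatched decision rules for general distributions are studied
through Chernoff exponents in \cite{LeeSung} and through $f$-divergences
in \cite{Schluter}.

The closest work is \cite{SRCR}, presented in part in \cite{ISIT}, and we
know of no other proof of its theorem. Its Lemmas 3--6 bound the quadratic
form of $\bS_{ij}$ from below on a three-way splitting of the space, with
two cases treated separately. Lemma 7 uses further estimates to find the
rank of the divergent part. Lemma 8 expands the determinant into sums of
principal minors by a formula from \cite{Ipsen}, and controls the minors
with the Poincar\'e separation theorem. We keep from \cite{SRCR} the bound
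itself, the subspaces, the separation of $\bS_{ij}$ into a divergent and a
bounded part, the elementary estimate of the bounded part, and the final
count of exponents. The rescaling \eqref{eq:limit} and the inequality
\eqref{eq:chord} replace the rest.

Both devices are known in other settings. Diagonal scaling is a standard
method for singularly perturbed matrices; see Barthelm\'e and Usevich
\cite{BU,UB} and the references there. Bounding the inverse of a matrix by
a chord is the usual step in proofs of the Kantorovich inequality; see
Marshall and Olkin \cite{MO}. Our treatment of the failing case rests on
the fact that a positive semidefinite matrix annihilates every vector at
which its quadratic form vanishes. The same obstruction arises for
augmented Hessians in Anstreicher and Wright \cite{AW}. No result from
these papers, or from \cite{SRCR}, is assumed below.

\subsection{Organization}

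Section~\ref{sec:problem} sets up the model and its geometry.
Section~\ref{sec:conditions} states the results and compares them with
\cite{SRCR}. Section~\ref{sec:examples} evaluates the bound exactly in two
examples, and Section~\ref{sec:conclusion} concludes. All proofs are in
the Appendix.

\subsection{Notation}

We write $|\bX|$, $\|\bX\|_2$, $\im(\bX)$ and $\bX^+$ for the determinant,
spectral norm, image and Moore--Penrose inverse of $\bX$. The product of
the nonzero eigenvalues is $\pdet(\bX)$, and empty products equal $1$. The
symbols $\succ$ and $\succeq$ denote the positive definite and
semidefinite orders. Projectors are orthogonal, and a basis of $\{\bO\}$
is a matrix with no columns. Limits are taken as $\sigma\to0$ with all
other parameters fixed, and $f\sim g$ means $f/g\to1$.

\section{Problem Statement}\label{sec:problem}

There are $C\ge2$ classes, with prior probabilities $p_i>0$. A signal of
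class $i$ has law $\mathcal N(\bO,\bS_i)$ on $\mathbb R^N$, where
$\bS_i\succeq\bO$ has rank $r_i$. Independent noise of law
$\mathcal N(\bO,\sigma^2\bI)$ is added, so the observation $\by$ has the
density $p(\by|i)$ of $\mathcal N(\bO,\bS_i+\sigma^2\bI)$.

The classifier is given priors $\tilde p_i>0$ and covariances
$\tS_i\succeq\bO$ of rank $\tilde r_i$. It outputs a label that maximizes
$\tilde p_i\,\tilde p(\by|i)$, where $\tilde p(\by|i)$ is the density of
$\mathcal N(\bO,\tS_i+\sigma^2\bI)$. Its error probability is $P(e)$, and
classification is called reliable if $P(e)\to0$.

\subsection{Geometrical Description of the Signals}

Let $\bP_i$ and $\tP_i$ be the projectors onto $\im(\bS_i)$ and
$\im(\tS_i)$. The subspaces below are those of \cite{SRCR}, and are
defined for each ordered pair $i\ne j$.

\subsubsection{The mismatched subspaces}
Let $\tU'_{ij}$ be an orthonormal basis of the orthogonal complement of
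$\im(\tS_i)\cap\im(\tS_j)$ inside $\im(\tS_i)$, and let
$\tP'_{ij}=\tU'_{ij}(\tU'_{ij})^T$. A vector in both $\im(\tU'_{ij})$ and
$\im(\tU'_{ji})$ lies in $\im(\tS_i)\cap\im(\tS_j)$ and is also orthogonal
to it. Hence
\begin{equation}\label{eq:disjoint}
\im(\tU'_{ij})\cap\im(\tU'_{ji})=\{\bO\}.
\end{equation}
The projector onto the intersection cancels in the difference
\begin{equation}\label{eq:D}
\bD_{ij}:=\tP_i-\tP_j=\tP'_{ij}-\tP'_{ji}.
\end{equation}
As a difference of two projectors, $\bD_{ij}$ has its eigenvalues in
$[-1,1]$.

\subsubsection{The true subspace}
Let $\bW_{ij}$ be an orthonormal basis of
$\im(\bS_i)\cap\im(\tU'_{ij})^\perp$. Complete it to an orthonormal basis
$[\bW_{ij}\ \bV_{ij}]$ of $\im(\bS_i)$. The two blocks have $s^W_{ij}$ and
$s^V_{ij}=r_i-s^W_{ij}$ columns.

\section{Conditions for Reliable Classification}\label{sec:conditions}

We begin with the bound that is to be expanded.

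\begin{theorem}[{\cite[Theorem 1]{SRCR}}]\label{th:bound}
For $i\ne j$ choose $\alpha_{ij}>0$ and put
\begin{multline*}
\bS_{ij}=(\bS_i+\sigma^2\bI)^{-1}\\
+\alpha_{ij}\big[(\tS_j+\sigma^2\bI)^{-1}-(\tS_i+\sigma^2\bI)^{-1}\big].
\end{multline*}
If every $\bS_{ij}$ is positive definite, define
$\bar P(e)=\sum_i\sum_{j\ne i}p_i\bar P(e_{ij})$, where
\begin{multline}\label{eq:pair}
\bar P(e_{ij})=\Big(\frac{\tilde p_j}{\tilde p_i}\Big)^{\alpha_{ij}}
\bigg(\frac{|\tS_i+\sigma^2\bI|}{|\tS_j+\sigma^2\bI|}\bigg)^{\alpha_{ij}/2}\\
\times\big(|\bS_i+\sigma^2\bI|\,|\bS_{ij}|\big)^{-1/2}.
\end{multline}
Otherwise define $\bar P(e)=1$. Then $P(e)\le\bar P(e)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

The behavior of this bound at low noise is governed by two conditions on
each pair $(i,j)$:
\begin{gather}
\im(\bW_{ij})\subseteq\im(\tU'_{ji})^\perp,\label{eq:C1}\\
\bV_{ij}^T\bD_{ij}\bV_{ij}\succ\bO\quad\text{or}\quad s^V_{ij}=0.
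\label{eq:C2}
\end{gather}
When they hold, let $c_{ij}\in(0,1]$ be the least eigenvalue of
$\bV_{ij}^T\bD_{ij}\bV_{ij}$, with $c_{ij}=1$ if $s^V_{ij}=0$. Reading
$1/0$ as $\infty$, set
\begin{equation}\label{eq:range}
\alpha^*_{ij}=\min\Big(c_{ij},\ \frac1{\|\bS_i\|_2\,\|\tS_i^+\|_2}\Big)>0.
\end{equation}

\begin{theorem}\label{th:main}
The bound of Theorem~\ref{th:bound} behaves as follows.
\begin{itemize}
\item Suppose that \eqref{eq:C1} and \eqref{eq:C2} hold and that
$0<\alpha_{ij}<\alpha^*_{ij}$, for all $i\ne j$. Let
\[
d=\min_{i\ne j}d_{ij},\qquad
d_{ij}=\tfrac12\big(s^V_{ij}+\alpha_{ij}(\tilde r_j-\tilde r_i)\big).
\]
Then
\begin{equation}\label{eq:expansion}
\bar P(e)=A\,(\sigma^2)^d+o\big((\sigma^2)^d\big),
\end{equation}
with the constant $A>0$ given in \eqref{eq:A}. Thus $\bar P(e)\to0$ if
$d>0$, whereas $\min(1,\bar P(e))$ has a positive limit if $d\le0$.
\item Suppose that some pair violates \eqref{eq:C1} or \eqref{eq:C2}.
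Then, for any choice of the $\alpha_{ij}>0$, we have $\bar P(e)=1$ for all
sufficiently small $\sigma$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

This is \cite[Theorem 2]{SRCR}, with the following differences.
\begin{itemize}
\item \emph{Range of $\alpha_{ij}$.} Let $\lambda=\|\bS_i\|_2$, and let
$\tilde\lambda$ be the least positive eigenvalue of $\tS_i$, so that
$\alpha^*_{ij}=\min(c_{ij},\tilde\lambda/\lambda)$. For $s^V_{ij}>0$, the
interval in \cite{SRCR} ends at
\[
\alpha^0_{ij}=\min\Big(\frac{\tilde\lambda}{\lambda+1},\
\frac{c_{ij}}{1+c_{ij}(1+1/\tilde\lambda)},\ 1\Big).
\]
For $s^V_{ij}=0$ the middle entry is $\tilde\lambda/(\tilde\lambda+1)$. In
both cases $\alpha^0_{ij}<\alpha^*_{ij}$, so every parameter allowed there
is allowed here.

\item \emph{The case $d\le0$.} In \cite{SRCR} an error floor is recorded
as $\bar P(e)=\mathcal O(1)$, meaning convergence to a positive constant.
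For $d=0$ this is \eqref{eq:expansion}. For $d<0$ the bound diverges
(Example~\ref{ex:diverge}), so the assertion has to be understood for the
bound capped at $1$. That is the form proved here.

\item \emph{The constant.} The pairwise constants $A_{ij}$ in
\eqref{eq:Aij} agree with those of \cite{SRCR}. Their sum \eqref{eq:A}
carries the weights $p_i$, which are missing from the last formula of the
proof there.

\item \emph{The noise level.} Lemmas 5 and 6 of \cite{SRCR} also name an
interval of noise levels on which $\bS_{ij}\succ\bO$. That interval is not
part of the theorem, and our argument does not compute it.
\end{itemize}

The criterion for reliable classification follows.

\begin{corollary}[{\cite[Corollary 1]{SRCR}}]\label{cor}
Suppose that all pairs satisfy \eqref{eq:C1} and \eqref{eq:C2}, and that
$s^V_{ij}>0$ whenever $\tilde r_j\le\tilde r_i$. Then $P(e)\to0$.
\end{corollary}
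\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

\section{Numerical Examples}\label{sec:examples}

Both examples are computed in closed form. They have $N=C=2$, all priors
equal to $1/2$, and $\alpha_{12}=\alpha_{21}=\alpha$.

\begin{example}
Let $\tS_1=\diag(1,0)$, $\tS_2=\diag(0,1)$ and $\bS_k=\bu_k\bu_k^T$, where
$\bu_1=[\cos\theta,\sin\theta]^T$, $\bu_2=[\sin\theta,\cos\theta]^T$ and
$0\le\theta<\pi/4$. Both pairs have $s^W_{ij}=0$, $s^V_{ij}=1$ and
$\alpha^*_{ij}=c$, where $c=\cos2\theta$. The $2\times2$ identity
$|\bI+\bX|=1+\tr\bX+|\bX|$ gives
\[
|\bS_i+\sigma^2\bI|\,|\bS_{ij}|
=1+\frac{\alpha(c-\alpha)}{\sigma^2(1+\sigma^2)}.
\]
For $\alpha<c$ we get $\bar P(e)\sim\sigma/\sqrt{\alpha(c-\alpha)}$, in
agreement with \eqref{eq:expansion} and \eqref{eq:A}. For $\alpha\ge c$ we
get $\bar P(e)=1$ at low noise, so the entry $c_{ij}$ in \eqref{eq:range}
cannot be increased. The best choice is $\alpha=c/2$, which exceeds
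$\alpha^0_{ij}=c/(1+2c)$ when $c>1/2$.
\end{example}

\begin{example}\label{ex:diverge}
Let $\bS_1=\bS_2=\tS_2=\diag(1,0)$, $\tS_1=\bI$ and $\alpha<1$. Both pairs
satisfy \eqref{eq:C1} and have $s^V_{ij}=0$, and $d=d_{12}=-\alpha/2$. Here
\[
\bar P(e_{12})=\Big(\frac{1+\sigma^2}{\sigma^2}\Big)^{\alpha/2}
\Big(1+\frac{\alpha}{1+\sigma^2}\Big)^{-1/2}\to\infty.
\]
\end{example}

\section{Conclusion}\label{sec:conclusion}

The low-noise expansion of \cite{SRCR} follows from the convergence of one
rescaled matrix. Condition \eqref{eq:C1} makes the rescaled matrix
converge, and condition \eqref{eq:C2} makes its limit positive definite.
The determinant of the rescaling then supplies the exponent, and the
determinant of the limit supplies the constant. If either condition fails,
no fixed choice of the Chernoff parameters gives a nontrivial bound at low
noise.

\section*{Appendix}
\setcounter{subsection}{0}

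\subsection{Preliminaries}

Let $\bX\succeq\bO$ have rank $r$, and let $\bP$ be the projector onto its
image. Diagonalizing $\bX$ shows that
\begin{align}
(\bX+\sigma^2\bI)^{-1}&=\sigma^{-2}(\bI-\bP)+\bX^++o(1),\label{eq:inv}\\
|\bX+\sigma^2\bI|&\sim\pdet(\bX)\,(\sigma^2)^{N-r}.\label{eq:det}
\end{align}
Fix a pair $(i,j)$, and drop its subscripts from $\alpha$, $c$, $\bD$,
$\bV$, $\bW$, $s^V$ and $s^W$. Applying \eqref{eq:inv} to the three terms
of $\bS_{ij}$ gives
\begin{equation}\label{eq:split}
\bS_{ij}=\sigma^{-2}\bK+\bL+o(1),
\end{equation}
where the matrices
\[
\bK=\bI-\bP_i+\alpha\bD,\qquad \bL=\bS_i^++\alpha(\tS_j^+-\tS_i^+)
\]
are symmetric and do not depend on $\sigma$.

\subsection{Proof of Theorem 1}

We may assume that every $\bS_{ij}$ is positive definite. A signal of
class $i$ can be misclassified only if
$R_{ij}=\tilde p_j\tilde p(\by|j)/(\tilde p_i\tilde p(\by|i))\ge1$ for some
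$j\ne i$. By Markov's inequality, the event $R_{ij}\ge1$ has conditional
probability at most $\int R_{ij}^{\alpha_{ij}}p(\by|i)\,d\by$. The
integrand is a constant multiple of $\exp(-\by^T\bS_{ij}\by/2)$, whose
integral is $(2\pi)^{N/2}|\bS_{ij}|^{-1/2}$. Collecting the constants gives
\eqref{eq:pair}, and the union bound completes the proof.
\hfill\IEEEQEDclosed

\subsection{Proof of Theorem 2}

In the first three steps we assume \eqref{eq:C1}, \eqref{eq:C2} and
$0<\alpha<\alpha^*_{ij}$.

\subsubsection{Rescaling}
Put
\[
\bPi=\bW\bW^T,\qquad \bT=\bPi+\sigma(\bI-\bPi).
\]
The matrix $\bW$ is annihilated by $\bI-\bP_i$ and by $\tP'_{ij}$ by its
definition, and by $\tP'_{ji}$ because of \eqref{eq:C1}. Hence
$\bK\bPi=\bO$, and so $\bT\bK\bT=\sigma^2\bK$. Since $\bT\to\bPi$, it
follows from \eqref{eq:split} that
\begin{equation}\label{eq:limit}
\bT\,\bS_{ij}\,\bT\ \longrightarrow\ \bM_{ij}:=\bK+\bPi\bL\bPi.
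\end{equation}

\subsubsection{Positive definiteness of the limit}
Write any vector as $\bx=\bw+\bz$ with $\bw=\bPi\bx$, and let
$\bH=\bI+\alpha\bD$. Since $\bK\bw=\bO$, $\bPi\bz=\bO$ and
$\bP_i=\bPi+\bV\bV^T$,
\begin{equation}\label{eq:blocks}
\bx^T\bM_{ij}\bx=\bw^T\bL\bw+\bz^T(\bH-\bV\bV^T)\bz.
\end{equation}
If $\bw\ne\bO$, then $\bw\in\im(\bS_i)$, $\tS_j^+\succeq\bO$ and
\eqref{eq:range} give
\[
\bw^T\bL\bw\ge\big(\|\bS_i\|_2^{-1}-\alpha\|\tS_i^+\|_2\big)\|\bw\|^2>0.
\]
For the second term, note that $\alpha<c\le1$, so $\bH\succ\bO$. This
suffices if $s^V=0$. Otherwise, apply the scalar inequality
$1/(1+\alpha\delta)\le(1-\alpha\delta)/(1-\alpha^2)$, valid for
$|\delta|\le1$, to the eigenvalues of $\bD$:
\begin{equation}\label{eq:chord}
\bV^T\bH^{-1}\bV\preceq\frac{\bI-\alpha\bV^T\bD\bV}{1-\alpha^2}
\preceq\frac{1-\alpha c}{1-\alpha^2}\,\bI\prec\bI.
\end{equation}
Thus $\|\bH^{-1/2}\bV\|_2<1$, which means $\bV\bV^T\prec\bH$. By
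\eqref{eq:blocks}, $\bM_{ij}\succ\bO$.

\subsubsection{Low-noise expansion}
The matrix $\bT$ is symmetric and invertible, with $|\bT|=\sigma^{N-s^W}$.
Therefore \eqref{eq:limit} shows both that $\bS_{ij}\succ\bO$ for small
$\sigma$ and that
\[
|\bS_{ij}|\sim|\bM_{ij}|\,(\sigma^2)^{s^W-N}.
\]
Substitute this and \eqref{eq:det} into \eqref{eq:pair}, and use
$r_i-s^W=s^V$. The result is $\bar P(e_{ij})\sim A_{ij}(\sigma^2)^{d_{ij}}$,
where
\begin{equation}\label{eq:Aij}
A_{ij}=\frac{(\tilde p_j/\tilde p_i)^{\alpha}\,
\big(\pdet\tS_i/\pdet\tS_j\big)^{\alpha/2}}
{\big(\pdet(\bS_i)\,|\bM_{ij}|\big)^{1/2}}>0.
\end{equation}
(The block structure gives $|\bM_{ij}|=\pdet(\bK)\,|\bW^T\bL\bW|$, which is
the quantity $v_{ij}$ of \cite{SRCR}.) Summing over the finitely many pairs
proves \eqref{eq:expansion}, with
\begin{equation}\label{eq:A}
A=\sum_{(i,j):\ d_{ij}=d}p_iA_{ij}.
\end{equation}

\subsubsection{Failure of the conditions}
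Now let $\alpha>0$ be arbitrary, and suppose that $\bS_{ij}\succ\bO$ along
some sequence $\sigma\to0$. It suffices to deduce \eqref{eq:C1} and
\eqref{eq:C2}.

By \eqref{eq:split}, $\bK=\lim\sigma^2\bS_{ij}\succeq\bO$. For
$\bx\in\im(\bS_i)$ we have $\bK\bx=\alpha\bD\bx$. Hence
$\bx^T\bD\bx\ge0$ for such $\bx$, and equality forces $\bK\bx=\bO$, that
is, $\bD\bx=\bO$.

For $\bw\in\im(\bW)$, \eqref{eq:D} gives
$0\le\bw^T\bD\bw=-\|\tP'_{ji}\bw\|^2$, which proves \eqref{eq:C1}. If
$\bv\in\im(\bV)$ and $\bv^T\bD\bv=0$, then $\tP'_{ij}\bv=\tP'_{ji}\bv$, and
both sides vanish by \eqref{eq:disjoint}. So
$\bv\in\im(\bW)\cap\im(\bV)=\{\bO\}$, which proves \eqref{eq:C2}.
\hfill\IEEEQEDclosed

\subsection{Proof of Corollary 1}

Choose $0<\alpha_{ij}<\min(\alpha^*_{ij},1/N)$. If $\tilde r_j>\tilde r_i$,
then $d_{ij}>0$. If not, then $s^V_{ij}\ge1$ and
$2d_{ij}\ge1-\alpha_{ij}N>0$. So $d>0$, and Theorems~\ref{th:bound} and
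\ref{th:main} give $P(e)\le\bar P(e)\to0$.
\hfill\IEEEQEDclosed

\end{document}
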